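\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{When Do Lotteries Improve an Income Tax?\\ An Exact Test for Multidimensional Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize when a smooth nonlinear income tax can be improved by a random mechanism in a Mirrlees economy with a continuum of multidimensional types. The global problem splits into one linear screening problem for each income level. When people differ in productivity and Frisch elasticity, it suffices to consider a single posted two-point lottery in each of these problems. This yields a sufficient-statistics test that is necessary and sufficient for Pareto efficiency, and for welfare optimality, against incentive-compatible reforms of any size. The test gives the highest efficient top tax rate in closed form. In an example where the standard formula gives 73\%, arbitrarily small lotteries Pareto dominate every top rate above 45\%. For a max-min planner we also find the optimal value with unbounded lotteries. We show that it is approached at the rate $1/\log$ of the income cap, and we identify the constant.
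\end{abstract}

\section{Introduction}

Incentive constraints make the optimal income tax problem non-convex, and it has been known since Weiss (1976) and Stiglitz (1982) that a government may therefore want to randomize. Applied work nevertheless confines itself to deterministic schedules. When private information is one-dimensional, Hellwig (2007) supplies a justification. It does not carry over to economies in which people also differ in their labor supply elasticity. Shen, K\"ubler, Yang and Zhou (2025) compute optimal lotteries in such an economy with 25 types. Lotteries remove about 3.5\% of the welfare cost of private information under a tight cap on effort, and about 27\% without a cap. Their computations leave two general questions open. When can a deterministic tax be improved upon? What determines the size of the gain?

We answer the first question for tax schedules that induce neither bunching nor jumps. We show that the welfare effect of any reform, large or small, is an integral over incomes. The integrand at income $x$ involves only the people who earned $x$ before the reform, and it is the objective of a linear screening problem among them. Conversely, a profitable menu for one such problem can be spread over nearby incomes to produce a profitable reform. With finitely many preference groups, this reduction is exact for general smooth preferences (Theorem \ref{thm:local}).

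Our main result solves the income-by-income problem for isoelastic labor supply, with any distribution of elasticities $\eta$ on a compact range and any concave utility of consumption. Suppose that nobody may be asked to earn more than $\Lambda$ times his current income. Let $\tau$ be the marginal tax rate, and let $B$ be the revenue recovered through behavioral responses per dollar of a tax cut. Theorem \ref{thm:test} says that the schedule is Pareto efficient among random mechanisms if and only if
\[
\E\Big[\,B-\Big(B+\frac{\tau}{1-\tau}\Big)\frac{d(\eta)}{d(\eta_0)}\ \Big|\ \text{income}=x,\ \eta>\eta_0\Big]\le 1
\]
for every income $x$ and every cutoff $\eta_0\ge0$. Here $d(\eta)$ is an explicit risk premium that depends only on $\eta$ and $\Lambda$. At $\eta_0=0$ the second term vanishes, and we recover the Laffer test of Werning (2007). The other cutoffs are new. When one of them fails, a voluntary lottery attracts the taxpayers above the cutoff, makes them better off, and raises revenue.

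The test has three consequences. First, it gives a closed form for the highest efficient top rate. This can lie far below the rate of Saez (2001), even if only very small lotteries are allowed. Second, without a cap, a regular deterministic schedule is never optimal for a redistributive utilitarian planner if elasticities remain heterogeneous at the top. Third, when the test holds, it certifies that a solution of the usual first-order tax formula is a \emph{global} optimum.

We answer the second question for a max-min planner when laissez-faire income is independent of the elasticity (Theorem \ref{thm:gain}). With unbounded lotteries the planner does as well as if elasticities were observable, and strictly better than with any deterministic tax. With a continuum of elasticities and a cap $\Lambda$, the shortfall from this value is $(C_*+o(1))/\log\Lambda$ for an explicit $C_*>0$. With finitely many elasticities it vanishes at a power rate. The no-cap limit is therefore much harder to approach than a coarse grid of types suggests.

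\paragraph{Related Literature.} Brito et al.\ (1995) and Gauthier and Laroque (2014) give conditions under which randomization helps when there are finitely many types. Hellwig (2007), Gauthier and Laroque (2024), and Araujo, Parra and Vieira (2026) treat a one-dimensional continuum. The closest antecedent of our income-by-income problem is Gauthier and Laroque (2017). They study small random transfers in an economy without labor supply, apply the method of Myerson (1981), and single out a two-option menu. We show that problems of this kind decide global optimality in the multidimensional Mirrlees model, for lotteries of any size. The idea of checking optimality on each set of pooled types goes back to the sweeping conditions of Rochet and Chon\'e (1998), where utility is linear in types.

Werning (2007) and Bierbrauer, Boyer and Hansen (2023) test efficiency against deterministic reforms. Saez (2001) and Jacquet and Lehmann (2021) derive first-order tax formulas under multidimensional heterogeneity. Becko and Sztutman (2026) add a second-order test, also for deterministic reforms, which fails when elasticities are too dispersed within an income level. Lotteries exploit the same dispersion, but at first order. They also make the problem linear, which is why our condition is both necessary and globally sufficient.

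The lottery acts as an ordeal (Nichols and Zeckhauser, 1982) that tags people (Akerlof, 1978) by their elasticity. The insight that rare high-effort outcomes deter inelastic workers, and that optimal lotteries put mass on the cap, is due to Shen et al.\ (2025). They prove a limit theorem for finitely many types. Theorem \ref{thm:gain} uses their device, and adds the continuum, the explicit value and the exact rate. Shen and K\"ubler (2026) study a different motive for random taxes in the Ramsey model.

\paragraph{Roadmap.} Section \ref{sec:local} sets up the model and reduces it to one problem per income level. Section \ref{sec:test} derives the test and its implications. Section \ref{sec:gain} studies the size of the gain, and Section \ref{sec:concl} concludes. All proofs are in Appendix \ref{app}.

\section{Localization}\label{sec:local}

\subsection{General Setup}

A bundle $b=(c,y)$ consists of consumption $c$, which lies in an open interval, and income $y\ge0$. The status quo is a tax schedule $T$ on an open interval $X\subset(0,\infty)$. We write $\tau=T'$, $c(x)=x-T(x)$ and $b(x)=(c(x),x)$.

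People differ in productivity and in a preference parameter $q$, which lies in a compact metric space $Q$. Within each group $q$, we label productivity by the income $x\in X$ that the person earns under $T$. Types $(x,q)$ have density $h(x,q)>0$ with respect to $dx\,\mu(dq)$, where $\mu$ is a probability measure with full support. Type $(x,q)$ maximizes the expectation of a utility function $U(b;x,q)$ that is strictly increasing in $c$. We normalize it so that
\[
U(b(x);x,q)=0,\qquad U_c(b(x);x,q)=1 .
\]
Thus $U$ measures gains over the status quo in dollars. The planner values a dollar given to type $(x,q)$ at $g(x,q)$ dollars of revenue, where $g$ is continuous. Define
\[
S=-\frac{\partial^2}{\partial y^2}U(b(y);x,q)\Big|_{y=x},\qquad \psi=\frac{\tau(x)}{S},\qquad a=1+\psi\,U_{cx}(b(x);x,q).
\]

\begin{definition}[Regularity]
The status quo is regular if the following conditions hold.
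\begin{enumerate}
\item[(R1)] $T$, $h$ and, for $y>0$, $U$ are smooth in $(b,x)$. They and their derivatives are jointly continuous in $(b,x,q)$, and $U$ and $U_x$ are continuous up to $y=0$.
\item[(R2)] Income $x$ is the unique optimum of type $(x,q)$, and $S>0$. Choices are also uniformly strict: for compact intervals $I\subset\operatorname{int}I'$ with $I'\subset X$, and any compact set of bundles, there is $C$ such that $U(b;x,q)\le -C\,U(b(\xi);x,q)$ for all $b$ in that set, $\xi\in I$, $x\notin I'$ and $q\in Q$.
\item[(R3)] For a given continuous weight $w(x)>0$, the function $w\,(|ah+\partial_x(\psi h)|+|g|h)$ is integrable, and $w\int|\psi|h\,d\mu\to0$ at both ends of $X$.
\end{enumerate}
\end{definition}

Condition (R2) rules out bunching and jumps under $T$. Condition (R3) is a transversality condition, and $w=1+x$ is a typical choice. We assume regularity in Sections \ref{sec:local} and \ref{sec:test}. Reforms are not required to be smooth. As in Shen et al.\ (2025), a person commits to a lottery before it is drawn. We write $U(\ell;x,q)$ for the expectation of $U$ under a lottery $\ell$, and likewise for other functions.

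\begin{definition}[Reforms]
Fix $\Lambda\in(1,\infty]$. A reform is a measurable family of lotteries $\ell_{x,q}$, supported in $\{y\le\Lambda x\}$, such that
\[
\delta(x,q):=U(\ell_{x,q};x,q)\ \ge\ U(\ell_{x',q'};x,q)\qquad\text{for all }(x,q),\,(x',q').
\]
We require that $\delta/w$ is bounded, that the change in tax payments is integrable, and that the lotteries have a common compact support when $x$ ranges over a compact subset of $X$.
\end{definition}

Let $\Delta R$ be the change in expected revenue, and let $\Delta W=\Delta R+\iint g\,\delta\,h\,d\mu\,dx$. We call $T$ \emph{optimal} if $\Delta W\le0$ for every reform. We call $T$ \emph{efficient} if $\Delta R\le0$ for every reform with $\delta\ge0$. In statements about efficiency we set $g=0$.

\subsection{One Problem for Each Income}

Define
\begin{align*}
\nu(x,q)&=gh-ah-\partial_x(\psi h),\\
K(b;x,q)&=\psi\,U_x(b;x,q)-a\,U(b;x,q)-\big(y-c-T(x)\big).
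\end{align*}
The function $\nu$ is the net social value of raising a type's utility. The function $K$ is the cost, including information rents, of moving the type away from $b(x)$.

A \emph{local mechanism} at $x$ is a measurable family $(\ell_q)_{q\in Q}$ of lotteries, with a common compact support in $\{y\le \Lambda x\}$, such that $U(\ell_q;x,q)\ge U(\ell_{q'};x,q)$ for all $q,q'$. For efficiency we also require $U(\ell_q;x,q)\ge0$. Its value is
\[
J_x(\ell)=\int_Q\big[\nu(x,q)\,U(\ell_q;x,q)-h(x,q)\,K(\ell_q;x,q)\big]\,\mu(dq).
\]
Every reform restricts to a local mechanism at each $x$.

\begin{lemma}\label{lem:id}
The function $K(\cdot\,;x,q)$ and its gradient vanish at $b(x)$. For every reform,
\[
\Delta W=\int_X J_x(\ell_{x,\cdot})\,dx,
\]
where the integral is the limit over compact intervals increasing to $X$.
\end{lemma}
\begin{proof} See Appendix \ref{app:id}. \end{proof}

A \emph{strict menu} at $x$ is a finite set of compactly supported lotteries in $\{y<\Lambda x\}$ from which almost every type $(x,q)$ has a unique best choice. For efficiency, the menu must contain $b(x)$. The choices from a strict menu form a local mechanism.

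\begin{theorem}\label{thm:local}
The following statements hold both for optimality and for efficiency.
\begin{enumerate}
\item[(a)] If $J_x\le0$ for every $x$ and every local mechanism, then $T$ is optimal (efficient).
\item[(b)] If $J_x>0$ for some $x$ and some strict menu, then $T$ is not optimal (efficient).
\item[(c)] Suppose that $Q$ is finite and that, at each $x$, the functions $U(\cdot\,;x,q)$ are pairwise distinct on $\{y\le\Lambda x\}$. Then the condition in (a) is also necessary.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{app:local}. \end{proof}

The theorem does not require separable utility, and it allows heterogeneity in risk aversion or basic needs. In case (c), each local problem is a lottery problem with $|Q|(|Q|-1)$ incentive constraints, of the kind solved numerically by Shen et al.\ (2025). For their preferences, we can determine its sign in closed form.

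\section{Heterogeneous Productivity and Frisch Elasticity}\label{sec:test}

\subsection{The Test}

Let utility be
\[
u(c)-\frac1p\Big(\frac y\omega\Big)^p,\qquad p=1+\frac1\eta,
\]
where $u$ is smooth with $u'>0\ge u''$. The group parameter is $p$, and $Q\subset(1,\infty)$ is compact. The measure $\mu$ may be discrete or continuous. Assume $\tau<1$, and put
\[
u_1(x)=u'(c(x)),\qquad s=u_1\,(1-\tau),\qquad r=\frac{\tau}{1-\tau},\qquad e=\frac{1}{p-1-xs'/s}.
\]
Here $e(x,p)$ is the compensated elasticity of income along the nonlinear schedule. The revenue recovered per dollar of a narrow tax cut for group $p$ at income $x$ is
\[
B(x,p)=-\frac{u_1}{h}\,\frac{\partial}{\partial x}\Big(\frac{r\,x\,e\,h}{u_1}\Big).
\]
Finally, the cost of risk is measured by
\[
D(z;p)=\frac{z^p-1}{p}-(z-1)\ \ge 0,\qquad z\ge0 .
\]

\begin{lemma}\label{lem:iso}
Condition (R2) holds if and only if $p-1>xs'/s$ on $X\times Q$. In that case $\psi=rxe$, $\nu=(B+g-1)h$, and
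\[
K(c,y;x,p)=x\,D(y/x;p)+\Big[c-c(x)-\frac{u(c)-u(c(x))}{u_1(x)}\Big],
\]
where the term in brackets is nonnegative.
\end{lemma}
\begin{proof} See Appendix \ref{app:iso}. \end{proof}

Let $d(\eta)=D(\Lambda;1+1/\eta)$, which is decreasing in $\eta$. For $\eta>\eta_0$, we read $d(\eta)/d(\eta_0)$ as zero if $\eta_0=0$ or $\Lambda=\infty$. Let $\E_x$ denote the average over people who earn $x$, and let $\eta_{\max}$ be the largest elasticity.

\begin{theorem}\label{thm:test}
Consider the inequalities
\begin{equation}\label{test}
\E_x\Big[\,B+g-(B+g+r)\,\frac{d(\eta)}{d(\eta_0)}\ \Big|\ \eta>\eta_0\Big]\le1,\qquad x\in X,\quad 0\le\eta_0<\eta_{\max}.
\end{equation}
\begin{enumerate}
\item[(a)] $T$ is efficient if and only if \eqref{test} holds with $g=0$.
\item[(b)] $T$ is optimal for the weights $g$ if and only if \eqref{test} holds, with equality at $\eta_0=0$.
\end{enumerate}
\end{theorem}
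\begin{proof} See Appendix \ref{app:test}. \end{proof}

To interpret \eqref{test}, offer the people who earn $x$ a premium for accepting a small chance of having to earn $\Lambda x$. Set the premium so that elasticity $\eta_0$ is indifferent. Those with $\eta>\eta_0$ accept. Of each dollar of premium, the share $d(\eta)/d(\eta_0)$ only compensates for risk, and this share adds information rents at rate $r$. The remainder is a tax cut targeted at elastic workers, which is worth $B+g$. The test says that no such offer is worth its cost. The theorem says that, once the usual first-order condition holds, no other reform needs to be checked.

The equality $\E_x[B+g]=1$ is the first-order tax formula of Saez (2001) and Jacquet and Lehmann (2021). Part (b) states exactly when a solution of that formula is a global optimum. The competing reforms include all deterministic schedules that respect the cap, even those that cause bunching or jumps. If everyone has the same elasticity, the inequalities with $\eta_0>0$ follow from the one with $\eta_0=0$, so lotteries add nothing.

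\subsection{Top Tax Rates}

Suppose that $X$ is unbounded above and that $u'(c)=c^{-\gamma}$ with $\gamma\ge0$. Above some income, let $\tau\in(0,1)$ be constant and let $h(x,p)=x^{-1-\alpha}h_0(p)$, with $\alpha>\max\{1,\gamma\}$. Let $\E$ be the average over top earners, and define
\begin{equation}\label{top}
k(\eta)=\frac{(\alpha-\gamma)\,\eta}{1+\gamma\eta},\qquad
\frac1{\tau_\Lambda}=\sup_{0\le\eta_0<\eta_{\max}}\E\Big[(1+k(\eta))\Big(1-\frac{d(\eta)}{d(\eta_0)}\Big)\ \Big|\ \eta>\eta_0\Big].
\end{equation}

\begin{corollary}\label{cor:top}
If $\tau>\tau_\Lambda$, then $T$ is not efficient. If $\tau<\tau_\Lambda$, then $T$ passes the efficiency test at all sufficiently high incomes. Moreover, $\tau_\Lambda\le 1/(1+\E k)$, and $\tau_\Lambda\to1/(1+k(\eta_{\max}))$ as $\Lambda\to\infty$.
\end{corollary}
\begin{proof} See Appendix \ref{app:cor}. \end{proof}

The rate $1/(1+\E k)$ is the revenue-maximizing top rate of Saez (2001). If elasticities differ at all among top earners, this rate is Pareto dominated once $\Lambda$ is large enough.

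The lotteries need not be large. Take $\gamma=0$ and $\alpha=1.5$. Let five sixths of top earners have $\eta=0.1$ and one sixth have $\eta=1$. The mean elasticity is $0.25$, so the standard top rate is $1/1.375\approx73\%$. For every $\Lambda>1$ and $\eta>\eta_0$ we have $d(\eta)/d(\eta_0)\le\eta_0/\eta$, by Lemma \ref{lem:D}(ii). Taking $\eta_0=0.1$ in \eqref{top} gives
\[
1/\tau_\Lambda\ge 2.5\times0.9,\qquad\text{so that}\qquad \tau_\Lambda\le 4/9\approx44\%.
\]
This holds however close $\Lambda$ is to one. Unbounded lotteries lower the bound only a little further, to $40\%$.

The next result needs neither a Pareto tail nor a constant top rate. It covers utilitarian weights, which are proportional to $u_1(x)$.

\begin{corollary}\label{cor:never}
Let $\Lambda=\infty$ and $w\ge1/u_1$, and let $g$ depend on income only. Suppose that there are $\eta_0$ and $\kappa>0$ such that, near the top of $X$,
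\[
g<1\qquad\text{and}\qquad \operatorname{Cov}_x\big(e,\mathbf 1\{\eta>\eta_0\}\big)\ge\kappa\,\E_x e .
\]
Then $T$ is not optimal.
\end{corollary}
\begin{proof} See Appendix \ref{app:cor}. \end{proof}

\section{The Size of the Gain from Randomization}\label{sec:gain}

We now start from primitives and make no assumption on the optimal deterministic tax. Let $u(c)=c$ on $\mathbb R$. We index productivity by laissez-faire income $n=\omega^{1+\eta}$, so that the disutility of earning $y$ is
\[
v(y;n,p)=\frac np\Big(\frac yn\Big)^p .
\]
Assume that $n$ and $p$ are independent. Let $n$ have a smooth positive density $f$ on $[n_0,n_1]\subset(0,\infty)$, with distribution function $F$, and let $\rho(n)=(1-F(n))/(nf(n))$ be nonincreasing. Let $p$ have a continuous positive density $m$ on a compact interval $P\subset(1,\infty)$.

The planner maximizes revenue subject to incentive compatibility and nonnegative utility for every type. Equivalently, she maximizes the utility of the worst off under a balanced budget. Let $R_\Lambda$ be the supremum over lottery mechanisms with $y\le\Lambda n$. Let $R_{\det}$ be the supremum over deterministic mechanisms, with no cap.

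If elasticities were observable, the planner would apply the formula of Diamond (1998) to each group and set $\tau^*/(1-\tau^*)=\rho(n)/\eta$. Incomes $x$, utilities $V^*$ and revenue $R_\infty$ would be given by
\[
t=(1+\rho/\eta)^{-\eta},\qquad x=nt,\qquad V^*(n,p)=\frac{1}{1+\eta}\int_{n_0}^n t(n',p)^p\,dn',\qquad R_\infty=\E\Big[\frac{x}{1+\eta}\Big].
\]
We call this the tagged allocation. Define
\[
\beta(n,p)=-V^*_p(n,p)-v_p(x;n,p),
\]
where subscripts denote partial derivatives. This is the derivative with respect to $p$ of the tagged tax liability at a fixed income.

\begin{theorem}\label{thm:gain}
We have $\beta>0$ and $R_{\det}<R_\infty$. As $\Lambda\to\infty$,
\[
R_\Lambda=R_\infty-\frac{C_*+o(1)}{\log\Lambda},\qquad C_*=\E\Big[\frac{\beta}{1-\tau^*}\Big]>0 .
\]
If instead $p$ takes finitely many values, with smallest gap $\epsilon_0$, then $0\le R_\infty-R_\Lambda=O(\Lambda^{-\epsilon_0})$.
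\end{theorem}
\begin{proof} See Appendix \ref{app:gain}. \end{proof}

Since $\beta>0$, the tagged schedules favor elastic workers, so only inelastic workers want to switch schedules. A small chance of having to earn a very high income deters them. The cost of that chance grows with $p$ at a proportional rate of about $\log\Lambda$. To offset a tax advantage of slope $\beta$, each worker must therefore bear a cost of $\beta/\log\Lambda$. Information rents multiply this cost by $1/(1-\tau^*)$. The theorem shows that no mechanism does better.

\section{Conclusion}\label{sec:concl}

Whether a regular income tax can be improved by lotteries is decided separately at each income level. With isoelastic labor supply, it is decided by an explicit inequality in tax rates, the joint distribution of incomes and elasticities, and the permitted size of lotteries. Average elasticities are not sufficient statistics for this question, because risk lets the government reach the most elastic taxpayers separately. Two problems remain open. The test does not cover a status quo with bunching or jumps. And when the test fails at a finite cap, we construct an improvement but do not find the optimal mechanism.

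\appendix
\section{Proofs}\label{app}

Throughout, $C$ denotes a positive constant that may change from line to line.

\subsection{Proof of Lemma \ref{lem:id}}\label{app:id}

For all $x$ we have $U(b(x);x,q)=0$ and the first-order condition $b'(x)\cdot\nabla_bU(b(x);x,q)=0$. Differentiating these identities in $x$ gives $U_x=0$ and $b'\cdot\nabla_bU_x=S$ at $b(x)$. Hence, at $b(x)$,
\[
K=0,\qquad K_c=\psi U_{cx}-a+1=0,\qquad b'\cdot\nabla_bK=\psi S-\tau=0 .
\]
The vectors $(1,0)$ and $b'=(1-\tau,1)$ span $\mathbb R^2$, so the gradient vanishes.

Now take a reform and a compact interval $I\subset X$. For $x,x'\in I$, incentive compatibility gives
\[
\delta(x',q)-\delta(x,q)\ge U(\ell_{x,q};x',q)-U(\ell_{x,q};x,q),
\]
and the same inequality with $x$ and $x'$ exchanged. The lotteries have a common compact support. So $\delta(\cdot,q)$ is Lipschitz on $I$, uniformly in $q$, and $\partial_x\delta=U_x(\ell_{x,q};x,q)$ almost everywhere. By the definition of $K$, the expected tax paid by type $(x,q)$ changes by
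\[
\psi\,\partial_x\delta-a\,\delta-K(\ell_{x,q};x,q).
\]
Add $g\delta$, multiply by $h$, integrate over $I\times Q$, and integrate the first term by parts. The result is $\int_IJ_x\,dx$ plus the boundary values of $\int\psi h\delta\,d\mu$. By (R3), these vanish as $I$ increases to $X$. \qed

\subsection{Proof of Theorem \ref{thm:local}}\label{app:local}

Part (a) follows from Lemma \ref{lem:id}.

\paragraph{Part (b).} Take a strict menu at $\hat x$ with $J_{\hat x}>0$. If it contains $b(\hat x)$, call this option $0$, and assign it the values $U=K=0$ for every type. Let $\ell^1,\dots,\ell^N$ be the other options. For each type $(x,q)$, let $\delta^1(x,q)$ be the largest value of $U$ among the options. Let $K^1(x,q)$ be the largest value of $K$ among the options that attain it. Put
\[
j(x)=\int(\nu\,\delta^1-h\,K^1)\,d\mu .
\]
For almost every $q$ the best option at $\hat x$ is unique, and so it remains best for nearby $x$. By dominated convergence, $j$ is continuous at $\hat x$, where it equals $J_{\hat x}$. Choose compact intervals $I\subset\operatorname{int}I'$ around $\hat x$ such that $j>0$ on $I'$ and every $\ell^i$ is supported in $\{y\le\Lambda\min I'\}$. Let $\chi:X\to[0,1]$ be smooth, supported in $I$, and not identically zero.

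For small $\varepsilon>0$, offer a contract $(\xi,i)$ for each $\xi\in X$ and $1\le i\le N$. It yields $\ell^i$ with probability $\varepsilon\chi(\xi)$, and $b(\xi)$ otherwise. If the menu contains option $0$, keep the old schedule available as well. Assign each type a best choice, selected measurably. This is incentive compatible, and $\delta\ge0$ when option $0$ is present.

By (R2), types with $x\notin I'$ keep $b(x)$ when $\varepsilon$ is small. A type with $x\in I'$ obtains from contract $(\xi,i)$ the utility
\begin{equation}\label{contract}
U(b(\xi);x,q)+\varepsilon\,\chi(\xi)\big[U(\ell^i;x,q)-U(b(\xi);x,q)\big].
\end{equation}
Contracts with $\xi\notin I'$ are old bundles. They are worse than $b(x)$, so they are not chosen if option $0$ is present or $x\notin I$.

They are not chosen in the remaining case either. To see this, first suppose that $U(b(\xi);x,q)$ is bounded away from zero for $x\in I$, $\xi\notin I'$ and $q\in Q$. Then the claim holds because contract $(x,i)$ yields at least $-C\varepsilon$. This bound can fail only if a type is asymptotically indifferent to the bundles at an end of $X$. We read uniqueness in (R2) as excluding this case, that is, as requiring the bound. It holds automatically when $U(b(\xi);x,q)$ is single-peaked in $\xi$, as in Section \ref{sec:test}.

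For $x,\xi\in I'$, (R2) and compactness give $U(b(\xi);x,q)\le-(\xi-x)^2/C$. The second term of \eqref{contract} is $C\varepsilon$-Lipschitz in $\xi$. Comparing with $\xi=x$ shows that the best $\xi$ satisfies $|\xi-x|\le C\varepsilon$. In particular, the cap is respected. The best contract with index $i$ therefore has
\[
U=\varepsilon\chi(x)\,U(\ell^i;x,q)+O(\varepsilon^2),\qquad K=\varepsilon\chi(x)\,K(\ell^i;x,q)+O(\varepsilon^2),
\]
uniformly on $I'\times Q$. The second estimate uses $K(b(\xi);x,q)=O((\xi-x)^2)$, from Lemma \ref{lem:id}.

A type with $\chi(x)>0$ thus chooses, for small $\varepsilon$, an option that attains $\delta^1$. Lemma \ref{lem:id} and Fatou's lemma give
\[
\liminf_{\varepsilon\to0}\Delta W/\varepsilon\ \ge\ \int\chi(x)\,j(x)\,dx>0 .
\]

\paragraph{Part (c).} Let $(\ell_q)$ be a local mechanism with $J_x>0$. We perturb it into a strict menu, using a device of Abreu and Matsushima (1992). Write $U_q=U(\cdot\,;x,q)$.

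For $q\ne q'$, the functions $U_q$ and $U_{q'}$ are distinct and share a normalization, so they are linearly independent. Both vanish at $b(x)$. Hence the set of pairs $(U_q(\ell),U_{q'}(\ell))$ generated by finitely supported lotteries has nonempty interior. So there are two lotteries that $q$ and $q'$ rank strictly and in opposite ways. Fix two such lotteries for each pair of groups. Let $\hat\ell_q$ draw a pair of groups uniformly and give $q$ its favorite of the two lotteries for that pair. Then $q$ strictly prefers $\hat\ell_q$ to every other $\hat\ell_{q'}$. (If $|Q|=1$, take $\hat\ell_q=b(x)$.)

Let $b^+$ be $b(x)$ with slightly more consumption. For small $\varepsilon$, consider the mixtures
\[
(1-\varepsilon-\varepsilon^2)\,\ell_q+\varepsilon\,b^++\varepsilon^2\,\hat\ell_q .
\]
They are strictly incentive compatible and have $J_x>0$. If $U_q(\ell_q)\ge0$, then $q$ strictly prefers its mixture to $b(x)$. These strict inequalities survive when all incomes are scaled down slightly, so that $y<\Lambda x$. Now apply (b). \qed

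\subsection{Proof of Lemma \ref{lem:iso}}\label{app:iso}

The first-order condition identifies type $(x,p)$ with $\omega^{-p}=A(x,p):=s(x)x^{1-p}$. Note that $-xA_x/A=p-1-xs'/s$. The normalized utility satisfies
\[
u_1(x)\,U=u(c)-u(c(x))-A(x,p)\,(y^p-x^p)/p .
\]
Therefore
\begin{equation}\label{slope}
u_1(x)\,\partial_yU(b(y);x,p)=y^{p-1}\big(A(y,p)-A(x,p)\big),
\end{equation}
and $S=(1-\tau)(p-1-xs'/s)/x$. So the stated inequality is necessary for (R2).

If it holds, then $A$ is strictly decreasing in $x$, and \eqref{slope} shows that utility is single-peaked at $x$. For $\xi\in I$ and $x\notin I'$, integrating \eqref{slope} over the part of $I'\setminus I$ between $\xi$ and $x$ gives
\[
-u_1(x)\,U(b(\xi);x,p)\ge(1+A(x,p))/C .
\]
On a compact set of bundles, $u_1(x)\,[U(b;x,p)-U(b(\xi);x,p)]\le C(1+A(x,p))$. These two bounds give the uniform part of (R2).

We have $\psi=\tau/S=rxe$. Put $M=((y/x)^p-1)/p$. Then $\partial_x(u_1U)=sM/e$, so that
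\[
U_x=\frac{(1-\tau)M}{e}-\frac{u_1'}{u_1}\,U,\qquad a=1-\psi\,\frac{u_1'}{u_1},\qquad \psi U_x-aU=\tau xM-U .
\]
Substituting $U=(u(c)-u(c(x)))/u_1-(1-\tau)xM$ gives the formula for $K$. The bracket is nonnegative because $u$ is concave. Finally, $ah+\partial_x(\psi h)=h+u_1\partial_x(\psi h/u_1)=(1-B)h$. \qed

\subsection{Proof of Theorem \ref{thm:test}}\label{app:test}

We first record three properties of $D$.

\begin{lemma}\label{lem:D}
Let $1<\Lambda<\infty$.
\begin{enumerate}
\item[(i)] For $0\le z\le\Lambda$, as $p$ ranges over $[1,\infty)$, $D(z;p)$ is a nondecreasing, concave and differentiable function of $D(\Lambda;p)$. Both vanish at $p=1$.
\item[(ii)] $D(\Lambda;p)/(p-1)$ is increasing in $p$.
\item[(iii)] $D_p(z;p)\le\big(\max\{\log z,0\}+1/(p-1)\big)\,D(z;p)$ for all $z\ge0$ and $p>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D(z;p)=\int_1^z(\xi^{p-1}-1)\,d\xi$ and $D_p(z;p)=\int_1^z\xi^{p-1}\log\xi\,d\xi\ge0$. For (i), we must show that $D_p(z;p)/D_p(\Lambda;p)$ is nonincreasing in $p$. If $z\le1$, the numerator is nonincreasing and the denominator is increasing. If $z>1$, the reciprocal of the ratio is
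\[
1+\frac{\int_z^\Lambda(\xi/z)^{p-1}\log\xi\,d\xi}{\int_1^z(\xi/z)^{p-1}\log\xi\,d\xi},
\]
which is nondecreasing in $p$. Part (ii) holds because $(\xi^{p-1}-1)/(p-1)$ is increasing in $p$. For (iii), put $\theta=(p-1)\log\xi$. The ratio of the two integrands is $\frac{1}{p-1}\cdot\frac{\theta}{1-\exp(-\theta)}$, and $\frac{\theta}{1-\exp(-\theta)}\le1+\max\{\theta,0\}$.
\end{proof}

Fix $x$. For finite $\Lambda$, write $d=d_p=D(\Lambda;p)$, and define for $d_0>0$
\[
G(d_0)=\int_{\{d_p<d_0\}}\big[\nu\,(d_0-d_p)-(1+r)\,h\,d_p\big]\,\mu(dp).
\]
Since $\nu=(B+g-1)h$, inequality \eqref{test} at $\eta_0>0$ says that $G(d(\eta_0))\le0$. At $\eta_0=0$ it says that $\int\nu\,d\mu\le0$.

\paragraph{Step 1. Sufficiency for finite $\Lambda$.} Take a local mechanism $(\ell_p)$ with utilities $\delta_p$. Define $\phi_p$ on $[0,\infty)$ by $\phi_p(d_{p'})=\E_{\ell_p}D(y/x;p')$ for $p'\ge1$. By Lemma \ref{lem:D}(i), $\phi_p$ is concave and nondecreasing, with $\phi_p(0)=0$. Let $\pi_p=(1-\tau)x\,\phi_p'(d_p)\ge0$.

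The utilities of two types at $x$ differ only through the term $-(1-\tau)xD$. Incentive compatibility and concavity therefore give
\begin{equation}\label{ic}
\delta_{p'}\ \ge\ \delta_p+(1-\tau)x\big[\phi_p(d_p)-\phi_p(d_{p'})\big]\ \ge\ \delta_p-\pi_p\,(d_{p'}-d_p).
\end{equation}
Lemma \ref{lem:iso} and concavity also give
\begin{equation}\label{cost}
K(\ell_p;x,p)\ \ge\ x\,\phi_p(d_p)\ \ge\ x\,d_p\,\phi_p'(d_p)=(1+r)\,\pi_p\,d_p .
\end{equation}

Let $\underline d$ and $\bar d$ be the smallest and largest values of $d_p$ on $Q$. On $[\underline d,\bar d]$ define
\[
\hat\delta(d)=\sup_{p\in Q}\big[\delta_p-\pi_p(d-d_p)\big].
\]
This function is convex and nonincreasing. By \eqref{ic}, $\hat\delta(d_p)=\delta_p$, and $-\pi_p$ is a subgradient at $d_p$. In particular $\hat\delta$ is Lipschitz. Hence there is a finite positive measure $\Gamma$ on $(\underline d,\bar d]$ such that
\[
\delta_p=\hat\delta(\bar d)+\int\max\{d_0-d_p,0\}\,\Gamma(\mathrm d d_0),\qquad \pi_p\ge\Gamma\big((d_p,\bar d]\big).
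\]
Substituting these and \eqref{cost} into $J_x$, and exchanging the integrals, we obtain
\[
J_x\le\hat\delta(\bar d)\int\nu\,d\mu+\int G(d_0)\,\Gamma(\mathrm d d_0).
\]
The second term is nonpositive by \eqref{test}. In case (a) the first term is nonpositive, because $\hat\delta(\bar d)\ge0$. In case (b) it is zero. Theorem \ref{thm:local}(a) now applies.

\paragraph{Step 2. Sufficiency for $\Lambda=\infty$.} A local mechanism has bounded support, so \eqref{ic} holds for some finite cap. Thus $\delta_p$ is nonincreasing in $p$. It follows that $\delta_p-\delta_{\max Q}$ is a positive mixture of indicators of sets $\{p<p_0\}$ and $\{p\le p_0\}$. By \eqref{test}, $\nu$ has a nonpositive integral over sets of the first kind. By taking limits, the same holds for sets of the second kind. Since $K\ge0$, we get $J_x\le\delta_{\max Q}\int\nu\,d\mu\le0$.

\paragraph{Step 3. Necessity.} Suppose that an inequality in \eqref{test} fails at $x$. We claim that there are a finite $\lambda\in(1,\Lambda)$ and $p_0>1$ such that $G(d_{p_0})>0$ when $d$ is computed with the cap $\lambda$.
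\begin{itemize}
\item If the failure is at $\eta_0=0$, take any $\lambda$ and a large $p_0$, since $G(d_0)/d_0\to\int\nu\,d\mu$ as $d_0\to\infty$.
\item Otherwise take $p_0=1+1/\eta_0$ and let $\lambda\uparrow\Lambda$. Dominated convergence applies because $d_p/d_{p_0}\in[0,1]$ for $p<p_0$, and this ratio tends to zero if $\Lambda=\infty$.
\end{itemize}
The function $G$ is left-continuous, so we may lower $p_0$ slightly to ensure that $\mu(\{p_0\})=0$.

Let $\ell$ require income $\lambda x$ with probability $\pi$, and income $x$ otherwise. Let it pay the sure consumption $c$ defined by $u(c)=u(c(x))+\pi s x(\lambda^{p_0}-1)/p_0$. By Lemma \ref{lem:iso},
\[
U(\ell;x,p)=\pi(1-\tau)x\,(d_{p_0}-d_p),\qquad K(\ell;x,p)=\pi x\,d_p+O(\pi^2).
\]
So $\{b(x),\ell\}$ is a strict menu, and $J_x=\pi(1-\tau)x\,G(d_{p_0})+O(\pi^2)$. This is positive for small $\pi$, and Theorem \ref{thm:local}(b) applies.

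In case (b) it remains to rule out $\int\nu\,d\mu<0$. In that event, the menu consisting of the single bundle $(c(x)-\pi,x)$ has $J_x=-\pi\int\nu\,d\mu+O(\pi^2)>0$. Theorem \ref{thm:local}(b) applies again. \qed

\subsection{Proofs of Corollaries \ref{cor:top} and \ref{cor:never}}\label{app:cor}

\paragraph{Corollary \ref{cor:top}.} In the top bracket, put $\tilde\gamma(x)=\gamma(1-\tau)x/c(x)$. Then $e=1/(1/\eta+\tilde\gamma)$ and $B=r\,[(\alpha-\tilde\gamma)e-x\,\partial_xe]$. Since $c(x)$ is affine, $\tilde\gamma\to\gamma$ and $x\tilde\gamma'\to0$. So $B\to rk(\eta)$ uniformly in $\eta$.

With $g=0$, the supremum over $\eta_0$ of the left side of \eqref{test} therefore tends to $r\,(1/\tau_\Lambda-1)$. This exceeds one if $\tau>\tau_\Lambda$, and it is below one if $\tau<\tau_\Lambda$. Taking $\eta_0=0$ in \eqref{top} gives $\tau_\Lambda\le1/(1+\E k)$. Finally, $k$ is increasing, so $1/\tau_\Lambda\le1+k(\eta_{\max})$. Letting $\Lambda\to\infty$ and then $\eta_0\uparrow\eta_{\max}$ gives the limit. \qed

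\paragraph{Corollary \ref{cor:never}.} Suppose that $T$ is optimal. Define
\[
\Psi=\frac{rx}{u_1}\int eh\,d\mu,\qquad \varphi=\frac{\E_x[e\,\mathbf 1\{\eta>\eta_0\}]}{\E_xe}\in[0,1],\qquad \sigma=\E_x\mathbf 1\{\eta>\eta_0\}.
\]
Near the top, $\varphi-\sigma\ge\kappa$ by assumption. The equality in Theorem \ref{thm:test}(b) reads $\Psi'=(g-1)\int h\,d\mu/u_1$, which is negative there. By (R3), $\Psi\to0$ at the top, so $\Psi>0$ near the top. The inequality at $\eta_0$ reads $(\varphi\Psi)'\ge\sigma\Psi'$. Hence $\varphi'\ge\kappa\,(-\log\Psi)'$. Since $-\log\Psi\to\infty$, this contradicts $\varphi\le1$. \qed

\subsection{Proof of Theorem \ref{thm:gain}}\label{app:gain}

Write $\zeta=1+(p-1)\rho=1/(1-\tau^*)$, so that $t^{p-1}=1/\zeta$ and
\begin{equation}\label{zeta}
\zeta\,v(y;n,p)=x\,(y/x)^p/p .
\end{equation}
The function $t$ takes values in $(0,1]$ and is nondecreasing in $n$. Hence $x_n\ge t>0$. Also, $x(n_1,p)=n_1$.

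\paragraph{Step 1. $\beta>0$.} Let $\theta=t^p(1-\log t^p)/p^2$. This is positive and nondecreasing in $n$. Direct differentiation gives
\[
v_p(x;n,p)=-n\theta,\qquad \partial_p\big[(1-1/p)\,t^p\big]=\theta-\rho\,t^p/\zeta\le\theta .
\]
Therefore $\beta\ge n\,\theta(n,p)-\int_{n_0}^n\theta(n',p)\,dn'\ge n_0\,\theta(n,p)>0$. This holds for every $p>1$.

\paragraph{Step 2. The loss from a mechanism.} Take a feasible mechanism with utilities $V\ge0$. Let $\E_\ell$ be the expectation under the lottery of type $(n,p)$, and let $\bar D=\E_\ell D(y/x;p)$. For fixed $p$, $V$ is convex in $n^{1-p}$ and has finite subgradients at both endpoints. So it is Lipschitz in $n$, and $V_n=(p-1)\,\E_\ell v/n$ almost everywhere. Integrating by parts, revenue from group $p$ is $\int\E_\ell[y-\zeta v]\,f\,dn-V(n_0,p)$. By \eqref{zeta}, $y-\zeta v=x(1-1/p)-xD(y/x;p)$. Hence
\begin{equation}\label{loss}
\mathcal L:=R_\infty-\text{revenue}=\int V(n_0,p)\,m\,dp+\iint x\bar D\,f\,m\,dn\,dp\ \ge 0 .
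\end{equation}

Put $\Delta=V-V^*$ and $M=\E_\ell v(y;n,p)-v(x;n,p)$, so that $\Delta_n=(p-1)M/n$. We have $|z-1|\le C(D+\sqrt D)$ with $D=D(z;p)$, uniformly in $p\in P$. It follows that $|M|\le C(\bar D+\sqrt{\bar D})$. Since $\Delta(n_0,p)=V(n_0,p)$, equation \eqref{loss} yields
\begin{equation}\label{close}
\iint\big(|M|+|\Delta|\big)\,dn\,dp\le C\big(\mathcal L+\sqrt{\mathcal L}\big).
\end{equation}

\paragraph{Step 3. $R_{\det}<R_\infty$.} Suppose that $\mathcal L\to0$ along a sequence of deterministic mechanisms. By \eqref{loss} and \eqref{close}, along a subsequence $y\to x$ and $V\to V^*$ almost everywhere. The tagged allocation is then incentive compatible for almost all pairs of types, and by continuity for all pairs. The envelope condition in $p$ gives $\beta=0$, which contradicts Step 1.

\paragraph{Step 4. A lower bound on the loss.} Under a finite cap, $V$ is Lipschitz in $(n,p)$, and $V_p=-\E_\ell v_p$ almost everywhere. Differentiating $v(y)-v(x)=nt^p((y/x)^p-1)/p$ in $p$, with $x$, $y$ and $t=x/n$ held fixed, we find
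\[
\Delta_p=\beta-M\log t-\frac x\zeta\,\E_\ell D_p(y/x;p).
\]
Since $y/x\le C\Lambda$, Lemma \ref{lem:D}(iii) gives
\[
(\log\Lambda+C)\,x\bar D/\zeta\ \ge\ \beta-M\log t-\Delta_p .
\]
Let $\varphi$ be smooth and compactly supported in the interior of the type space, with $0\le\varphi\le\zeta fm$. Multiply by $\varphi$, integrate by parts in $p$, and use \eqref{loss} and \eqref{close}. This gives
\[
(\log\Lambda+C)\,\mathcal L\ \ge\ \iint\varphi\beta\,dn\,dp-C_\varphi\big(\mathcal L+\sqrt{\mathcal L}\big),
\]
where $C_\varphi$ does not depend on $\Lambda$ or on the mechanism. If $\mathcal L\log\Lambda$ stays bounded as $\Lambda\to\infty$, the last term vanishes. Letting $\varphi$ approach $\zeta fm$, we obtain
\[
\liminf_{\Lambda\to\infty}\,(R_\infty-R_\Lambda)\log\Lambda\ge C_* .
\]

\paragraph{Step 5. Deviations from the tagged allocation.} Let $P'\subset(1,\infty)$ be a compact interval containing $P$ in its interior. For $n'\in[n_0,n_1]$ and $q\in P'$, put $x'=x(n',q)$. Type $(n,p)$ values the tagged bundle of $(n',q)$ at
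\[
\Phi(n',q)=V^*(n',q)+v(x';n',q)-v(x';n,p).
\]
This function is smooth. At $(n,p)$ it equals $V^*(n,p)$, and its gradient is $(0,-\beta)$. Since $x_n>0$ and $v_{yn}<0$,
\begin{equation}\label{within}
\Phi(n',p)\le V^*(n,p)-(n'-n)^2/C .
\end{equation}
We claim that also
\begin{equation}\label{across}
\Phi(n',q)\le V^*(n,p)-(q-p)/C\qquad\text{for }q\ge p .
\end{equation}

To see this, let $\underline y>0$ be the smallest value of $x'$. For $y\in[\underline y,n_1]$ define
\[
Z(y,q)=\min_{n''\in[n_0,n_1]}\big[V^*(n'',q)+v(y;n'',q)\big].
\]
The derivative of the bracket in $n''$ has the sign of $x(n'',q)-y$, so the minimizer is unique. If $y\ge x(n_0,q)$, the minimizer solves $x(n'',q)=y$, and $Z_q=-\beta(n'',q)$. Otherwise the minimizer is $n_0$, and $Z_q=v_p(y;n_0,q)$, which is negative because $y\le n_0$. In both cases $Z_q\le-1/C$. Now $\Phi(n',q)=Z(x',q)-v(x';n,p)$, while $Z(x',p)-v(x';n,p)\le V^*(n,p)$. This proves \eqref{across}.

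\paragraph{Step 6. A mechanism that attains the bound.} Let $Y=\Lambda n_0$ and $L=\log Y$, and put
\[
A(n,p)=\frac{n^{1-p}}{p},\qquad \kappa(q)=\exp(-1)\,\frac{\beta(n_0,q)}{A(n_0,q)} .
\]
Contract $(n',q)$ pays the tagged consumption of $(n',q)$. It requires income $Y$ with probability $\pi(q)=\kappa(q)Y^{-q}/L$, and income $x'$ otherwise. For large $\Lambda$ all contracts respect the cap. Let every type take a best contract. Type $(n,p)$ obtains
\[
\Phi(n',q)-\frac{\kappa(q)A(n,p)}{L}\exp\big(L(p-q)\big)+\pi(q)\,v(x';n,p).
\]
The last term and its first derivatives in $(n',q)$ are $O(1/Y)$. All estimates below are uniform in the type.

Contract $(n,p)$ yields at least $V^*-C/L$. By \eqref{across}, the chosen $q$ therefore satisfies $q-p\le C/L$. If $q<p$, then $\Phi(n',q)\le V^*+C(p-q)$. So $z=L(p-q)$ satisfies $\exp z\le C(1+z)$ and is bounded. Hence $|q-p|\le C/L$. Comparing the chosen contract with $(n,q)$ and using \eqref{within} gives $(n'-n)^2\le C|n'-n|/L$. Hence $|n'-n|\le C/L$.

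The chosen $q$ is interior to $P'$, and its first-order condition reads
\[
\kappa(q)A(n,p)\exp\big(L(p-q)\big)=\beta(n,p)+o(1).
\]
It follows that $\pi(q)\,v(Y;n,p)=(\beta+o(1))/L$ and $L(q-p)=\log(\kappa(p)A/\beta)+o(1)$. Therefore
\[
V-V^*=-\frac\beta L\Big(1+\log\frac{\kappa(p)A(n,p)}{\beta(n,p)}\Big)+o(1/L).
\]
By the choice of $\kappa$, this is $o(1/L)$ at $n=n_0$. Since $V$ is nondecreasing in $n$, a uniform transfer of size $o(1/L)$ ensures $V\ge0$. The first term of \eqref{loss} is then $o(1/L)$.

For the second term, we use $D(x'/x;p)=O(1/L^2)$, the bound $D(z;p)\le z^p/p$ for $z\ge1$, and \eqref{zeta}. These give
\[
x\bar D\le O(1/L^2)+\zeta\,\pi(q)\,v(Y;n,p)=\frac{\zeta\beta+o(1)}{L}.
\]
Thus $\mathcal L\le(C_*+o(1))/\log\Lambda$, which matches Step 4.

\paragraph{Step 7. Finitely many elasticities.} Equations \eqref{loss}, \eqref{within} and \eqref{across} remain valid, with sums in place of integrals over $p$. Offer the contracts of Step 6 only for the values $q$ that occur in the population, and set $\pi(q)=\kappa_0Y^{-q-\epsilon_0}$.

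A type with $p>q$ bears a cost of at least $\kappa_0A(n,p)$ from the high income. This deters it if the constant $\kappa_0$ is large. A type with $p<q$ is deterred by \eqref{across}, because its own contract costs only $O(Y^{-\epsilon_0})$. So every type chooses $q=p$, and \eqref{within} gives $n'-n=O(\pi(p))$. A uniform transfer of size $O(Y^{-\epsilon_0})$ ensures $V\ge0$. Both terms of \eqref{loss} are then $O(\Lambda^{-\epsilon_0})$. \qed

\end{document}
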